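# RECOVERING PROJECTIVE CURVES FROM THEIR MULTITANGENT HYPERPLANES

Claude

*Autonomous unpublished manuscript*

**Abstract.** A general curve of degree $d\geq 2r$ in $\mathbb P^r$ has finitely many hyperplanes that are tangent to it at $r$ points. Caporaso and Sernesi showed that these hyperplanes determine a general plane curve and a general canonical curve. For every $r\geq 3$ we prove the same for general Brill–Noether curves in $\mathbb P^r$, for all but finitely many values of the degree and the genus. For nonspecial series the abstract curve can be arbitrary and it suffices that $d\geq 2r+12\sqrt r$, which is optimal to first order.

## 1. Introduction.

Let $C$ be a smooth, connected, complex projective curve of genus $g$ and let $f:C\to \mathbb P^r$ be a nondegenerate morphism of degree $d$. We call a hyperplane $H$ *multitangent* to $f$ if $f^*H\geq 2D$ for some effective divisor $D$ of degree $r$, and we write $Z(f)$ for the set of such hyperplanes. Each tangency is one condition on $H$. So for $d\geq 2r$ one expects $Z(f)$ to be finite, and its expected cardinality is given by a classical formula of de Jonquières. For $d<2r$ it is empty. Dimension theorems for loci of this kind can be found in [F].

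The problem studied here is whether $Z(f)$ determines the curve $f(C)$.

Two cases are known. For $r=2$ the elements of $Z(f)$ are the bitangent lines, and Caporaso and Sernesi proved in [CS1] that they determine a general plane curve of degree at least $4$. Lehavi [L] extended this to all smooth quartics. For a general canonical curve the elements of $Z(f)$ correspond to the odd theta-characteristics, and they determine the curve by [CS2]. We know of no earlier answer for other general curves in $\mathbb P^r$, $r\geq3$, even for space curves and their tritangent planes.

We say that $f$ is *determined by its multitangent hyperplanes* if the following holds. Whenever $f':C'\to\mathbb P^r$ is a nondegenerate morphism of degree $d'$ from a smooth connected curve of genus $g'$ such that
$$d'+g'\leq d+g \qquad\text{and}\qquad Z(f)\subset Z(f'),$$
we have $f'(C')=f(C)$. No genericity is required of $f'$.

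Let $r\geq 3$. We prove (Theorem 9) that, on any curve $C$, the morphism given by a general nonspecial $g^r_d$ is determined by its multitangent hyperplanes as soon as $d\geq 2r+12\sqrt r$. This follows from an inequality (Theorem 8) which bounds the average contact of the hyperplanes in $Z(f)$ with any other curve. We then show (Theorem 10) that a general Brill–Noether curve, special or not, is determined by its multitangent hyperplanes if $d+g>5r^3$. For each $r$ this leaves finitely many pairs $(d,g)$, which we do not decide.

The argument has three steps.

The first is enumerative. We compare the degrees of the varieties of hyperplanes with $j$ and with $j-1$ tangencies. For nonspecial curves we use de Jonquières' formula. For special curves we degenerate to a rational normal curve with many lines attached, and consider hyperplanes spanned by nodes. Such a hyperplane is the limit of $2^r$ multitangent ones. For canonical curves this multiplicity is given by [C, Lemma 3], following [Co]; we prove the version we need.

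In the second step we observe that, if $Z(f)\subset Z(f')$, the dual hypersurface of $f'$ has multiplicity at least $r$ along $Z(f)$. Applying Bézout's theorem to its partial derivatives, we carry part of this multiplicity to the curve and the surface of hyperplanes having $r-1$ and $r-2$ tangencies with $f$. Differentiating in order to propagate multiplicities is a familiar device, used for example in [EKL].

In low degree this process cannot be continued up to the dual hypersurface of $f$; see the second remark after Theorem 9. The third step uses instead the fact that the tangent cones of a dual hypersurface are unions of hyperplanes. This forces a contact point of $f'$ to lie in the span of few contact points of $f$. A computation in the style of Terracini's lemma shows that this is impossible for distinct curves.

## 2. Counting hyperplanes with many tangencies.

Fix $r\geq 3$. Let $V$ be the space of linear forms on $\mathbb P^r$ and let $\mathbb P^*$ be the space of hyperplanes. If $H$ has equation $\sigma$, we identify $T_H\mathbb P^*$ with $V/\langle\sigma\rangle$. By a *curve* in $\mathbb P^r$ we mean a nondegenerate morphism $f:C\to\mathbb P^r$ as above. For $q\in C$ we denote by $\mathrm{ev}_q\in V^*$ the evaluation at $f(q)$, defined up to a scalar. For an effective divisor $A$ on $C$, $V(-A)$ is the space of forms whose pull-back vanishes on $A$.

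The incidence variety $\{(H,q): f(q)\in H\}$ is a finite flat cover of $\mathbb P^*$ of degree $d$. We denote its discriminant divisor by $\Delta_f$. If $f$ is an embedding, this is the dual hypersurface.

**Lemma 1.** *The divisor $\Delta_f$ has degree $2(d+g-1)$. If $f^*H=\sum m_q\,q$ with all $m_q\geq1$, the tangent cone to $\Delta_f$ at $H$ has equation $\prod \mathrm{ev}_q^{\,m_q-1}$. In particular*
$$\operatorname{mult}_H\Delta_f=\sum (m_q-1),$$
*and this is at least $r$ if $H\in Z(f)$.*

*Proof.* The degree is given by the Riemann–Hurwitz formula for a general pencil. Near $(H,q)$ the cover is defined by a Weierstrass polynomial $z^m+a_1z^{m-1}+\dots+a_m$, where $m=m_q$. The $a_i$ vanish at $H$, and $da_m$ is a nonzero multiple of $\mathrm{ev}_q$. The discriminant of this polynomial is isobaric of weight $m(m-1)$. It is therefore $\pm m^m a_m^{m-1}$ plus monomials with at least $m$ factors. Now take the product over $q$. ∎

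**Definition.** A hyperplane $H$ is *ordinary of type $j$* if $f^*H=2D+E$, where $D=p_1+\dots+p_j$, the divisor $D+E$ is reduced, and the points $f(p_i)$ are linearly independent. The $p_i$ are the *contact points* of $H$. We denote by $\Sigma_j$ the closure of the set of such hyperplanes, and by $t_j$ its degree.

Let $H$ be ordinary of type $j$. By Lemma 1, near $H$ the divisor $\Delta_f$ consists of $j$ smooth branches with normal crossings, one for each $p_i$, and $\Sigma_j$ is their intersection. Thus $\Sigma_j$ has pure dimension $r-j$, and
$$T_H\Sigma_j=V(-D)/\langle\sigma\rangle .$$
Near $H$ the variety $\Sigma_{j-1}$ is a union of $j$ smooth germs $B_1,\dots,B_j$. The germ $B_i$ is obtained by giving up the tangency at $p_i$, and
$$T_HB_i=V(-D+p_i)/\langle\sigma\rangle .$$

For an irreducible component $U$ of $\Sigma_{j-1}$ we set
$$b(U)=\sum_W \deg W\cdot\#\{i: B_i\subset U\}.$$
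Here $W$ runs over the components of $\Sigma_j$, and the $B_i$ are taken at a general point of $W$. Thus $\sum_U b(U)=jt_j$.

**Proposition 2.** *Let $C$ be any curve of genus $g$, let $d\geq\max(g+r,2r)$, and let $f$ be given by a general nonspecial $g^r_d$ on $C$. Let $1\leq j\leq r$.*

*(a) $\Sigma_j$ is the set of all $H$ such that $f^*H\geq 2D$ for some effective $D$ of degree $j$. In particular $\Sigma_r=Z(f)$.*

*(b) At a general point of any component of $\Sigma_j$, every effective divisor $A\leq 2D$ of degree at most $r$ imposes independent conditions on $V$.*

*(c) $t_j$ is $2^j$ times the coefficient of $u^j$ in $(1+2u)^g(1+u)^{d-j-g}$.*

*(d) If $j\geq 2$, then $b(U)=\dfrac{jt_j}{t_{j-1}}\deg U$ for every component $U$ of $\Sigma_{j-1}$.*

*Proof.* The nonspecial series $(L,V)$ form an irreducible variety $G$ of dimension $g+(r+1)(d-g-r)$. Let $I_j$ be the variety of triples $((p_1,\dots,p_j),E,V)$ of the following kind. The divisor $E$ is effective of degree $d-2j$, the bundle $L=\mathcal O_C(2D+E)$ with $D=\sum p_i$ is nonspecial, and $V\subset H^0(L)$ is a subspace of dimension $r+1$ containing the section $\sigma$ with divisor $2D+E$.

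In characteristic zero, a divisor of degree at least $g$ supported at general points, with multiplicities at most $2$, is nonspecial. Hence $I_j$ is a Grassmann bundle over a nonempty open subset of $C^j\times \operatorname{Sym}^{d-2j}C$. It is irreducible, of dimension
$$d-j+r(d-g-r)=\dim G+r-j.$$

Take a general point of $I_j$ and a divisor $A\leq 2D$ of degree at most $r$. Then $2D+E-A$ has degree at least $g$, so it is nonspecial for the same reason. Thus $H^0(L)/\langle\sigma\rangle$ surjects onto $H^0(L|_A)$, and so does its general $r$-dimensional subspace $V/\langle\sigma\rangle$. It follows that there is a dense open set $I_j^\circ\subset I_j$ on which $D+E$ is reduced and the condition in (b) holds.

At a point of $I_j^\circ$ the fibre of $I_j\to G$ is defined by the equations $\sigma(p_i)=\sigma'(p_i)=0$ in the unknowns $\sigma,p_1,\dots,p_j$. These have independent differentials, so the fibre has dimension $r-j$ there, and $I_j\to G$ is dominant. The general fibre therefore has pure dimension $r-j$, and $I_j^\circ$ is dense in it. This proves (a) and (b).

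A general subspace $V'\subset V$ of dimension $j+1$ meets $\Sigma_j$ transversally in $t_j$ ordinary points. These are exactly the divisors of the form $2D+E$ in the series $(L,V')$. By de Jonquières' formula [ACGH, VIII.5], the number of such divisors, counted with multiplicity, is the coefficient of $u^jv^{d-2j}$ in
$$(1+4u+v)^g(1+2u+v)^{d-j-g}.$$
Each one has multiplicity one, because $V'(-D)=\langle\sigma\rangle$. The monomial $u^jv^{d-2j}$ has the top degree $d-j$, and (c) follows.

For (d), work over the algebraic closure of the function field of $G$. Since $I_{j-1}$ is irreducible, the Galois group permutes the components of $\Sigma_{j-1}$ transitively. It also preserves $\Sigma_j$. So neither $\deg U$ nor $b(U)$ depends on $U$, and this remains true over a dense open subset of $G$. We conclude using $\sum\deg U=t_{j-1}$ and $\sum b(U)=jt_j$. ∎

**Lemma 3.** *In the situation of Proposition 2, put $x=\dfrac{r-1}{d-2r+1}$. Then, for $2\leq j\leq r$,*
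$$2(d+g-1)\,\frac{t_{j-1}}{jt_j}\leq (1+x)(1+3x).$$

*Proof.* Consider a list of $d-j$ numbers, of which $g$ are equal to $2$ and the others to $1$. Let $e_k$ be their elementary symmetric functions. By Proposition 2(c),
$$t_j=2^je_j,\qquad t_{j-1}=2^{j-1}(e_{j-1}+e_{j-2}).$$
Let $a$ be the smallest sum that can remain after deleting $j-1$ entries of the list. Then
$$a\geq d-2j+1,\qquad a\geq d-j+g-2(j-1).$$
For $k\leq j$, expanding $ke_k$ as a sum over subsets of size $k-1$ together with one further entry gives $ke_k\geq a\,e_{k-1}$. Using this for $k=j-1$ and $k=j$, we get
$$\frac{t_{j-1}}{jt_j}\leq \frac1{2a}\Bigl(1+\frac{j-1}{a}\Bigr).$$
It remains to note that $d+g-1\leq a+3(j-1)$ and $(j-1)/a\leq x$. ∎

For special curves we replace Proposition 2 by two estimates. The first holds without any genericity assumption.

**Lemma 4.** *For every curve in $\mathbb P^r$ we have $t_j\leq (2d+2g-2)^j/j!$.*

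*Proof.* Restrict an equation $F$ of $\Delta_f$ to a general affine subspace of dimension $j$. This subspace meets $\Sigma_j$ in $t_j$ points. At each of them the leading form of $F$ is a product $y_1\cdots y_j$ of independent linear forms. Let $\partial$ be a general constant vector field, and rescale so that $\partial y_i=1$. The leading forms of $F,\partial F,\dots,\partial^{j-1}F$ are then nonzero multiples of the elementary symmetric functions of the $y_i$. So each of the $t_j$ points is an isolated common zero of these $j$ polynomials, of multiplicity $j!$. Apply Bézout's inequality for isolated zeros. ∎

Let $\rho=g-(r+1)(g-d+r)\geq 0$. The space of nondegenerate maps of degree $d$ from smooth curves of genus $g$ to $\mathbb P^r$ has a unique irreducible component dominating $M_g$ ([FL], [G], [EH]). By a *general Brill–Noether curve* we mean a general member of this component. It is special if $d<g+r$.

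**Proposition 5.** *Let $f$ be a general Brill–Noether curve with $d<g+r$. Put $\nu=d+g-1$ and assume $\nu\geq 5r^3$. Then there is a set $Z'$ of ordinary hyperplanes of type $r$ such that*

*(a) $\#Z'\geq \dfrac{19}{24}\cdot\dfrac{(2\nu)^r}{r!}$;*

*(b) no point of $C$ is a contact point of more than $2^r(2r+1)^{r-2}$ members of $Z'$.*

*Proof.* The existence of such a set is a constructible condition on $f$. It is also open in the classical topology, since ordinary hyperplanes of type $r$ persist under deformation. It is therefore enough to find one example in the Brill–Noether component.

*Part 1: A nodal curve.* Let $R\subset\mathbb P^r$ be a rational normal curve and let $s=g-d+r$. We attach to $R$ some subcurves, which we call *blocks*. A block of the first kind is a secant line, attached at two points.

For a block of the second kind, choose distinct points $q_0,\dots,q_{r+1}$ of $R$ and represent them by vectors with sum zero. Put $n_i=q_0+\dots+q_i$ for $0\leq i\leq r$. For $1\leq i\leq r$, let $\ell_i$ be the line through $n_{i-1}$ and $n_i$; it contains $q_i$. The block is the chain $\ell_1\cup\dots\cup\ell_r$, attached to $R$ at the $r+2$ points $q_i$. It is a degenerate rational normal curve through these points, as in [K]. The operation of attaching such curves goes back to [S].

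Let $f_0:X_0\to\mathbb P^r$ be the map from the abstract nodal curve obtained by attaching $\rho$ blocks of the first kind and $s$ blocks of the second, all general. It has degree $r+\rho+rs=d$ and arithmetic genus $\rho+(r+1)s=g$. Each block carries $2$ or $2r+1$ nodes, and the total number of nodes is
$$2\rho+(2r+1)s=\nu-r+1.$$
Divisors of degree at most $r+1$ on $R$ impose independent conditions on $V$. From this one sees that the two branches at each node $n$ have distinct tangent lines. Call $\Pi_n$ the plane they span.

Let $T$ be the tangent bundle of $\mathbb P^r$, and let $Y$ be a block with attaching divisor $Q$. We claim that $H^1(Y,T(-Q))=0$. For a line this follows from $T|_Y=\mathcal O(2)\oplus\mathcal O(1)^{r-1}$. For a chain, the Euler sequence identifies $H^0(Y,T)$ with $\mathfrak{sl}_{r+1}$. Since $Q$ is a projective frame, $H^0(Y,T(-Q))=0$, and the claim follows from $\chi(Y,T(-Q))=0$.

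As $H^1(R,T)=0$ too, we get $H^1(X_0,f_0^*T)=0$. Hence $f_0$ extends over every small deformation of $X_0$. Choose a smoothing $X_t$ with smooth total space, and an extension $f_t:X_t\to\mathbb P^r$. For small $t\neq0$ the map $f_t$ is nondegenerate and $H^1(f_t^*T)=0$, so $f_t$ lies in the Brill–Noether component.

*Part 2: Hyperplanes spanned by nodes.* As a block varies, each of its nodes describes an irreducible variety invariant under $\operatorname{Aut}R=PGL_2$. Such a variety spans $\mathbb P^r$. So the nodes of a general block avoid any finite union of proper linear subspaces given in advance.

Call a set of nodes *scattered* if its members belong to distinct blocks. Choosing the blocks one at a time, we obtain the following.

(i) Any $r+1$ or fewer scattered nodes are independent.

(ii) Let $\Lambda$ be a line joining two nodes of a block, or the tangent line to a branch at one of its nodes, or one of its planes $\Pi_n$. Then $\Lambda$, together with any $r-\dim\Lambda$ scattered nodes from other blocks, spans $\mathbb P^r$.

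(iii) A hyperplane spanned by $r$ scattered nodes is not tangent to $R$.

For (iii), note that a positive-dimensional linear subspace of $\mathbb P^*$ not contained in $\Delta_R$ has only finitely many hyperplanes contained in $\Delta_R$. The next node can be chosen to avoid them.

Call *admissible* a hyperplane spanned by $r$ scattered nodes. By (i)–(iii), it contains exactly $r$ nodes and is transverse to both branches at each of them. It contains no line of $X_0$ and is transverse to $X_0$ at all other points. The number of admissible hyperplanes is at least
$$\frac1{r!}\prod_{i=0}^{r-1}\bigl(\nu-r+1-i(2r+1)\bigr)\ \geq\ \frac{\nu^r}{r!}\Bigl(1-\frac{r(r-1)(2r+3)}{2\nu}\Bigr)\ \geq\ \frac{19}{24}\cdot\frac{\nu^r}{r!}.$$
In the last step we used $\nu\geq5r^3$ and $r(r-1)(2r+3)/2\leq 25r^3/24$; the latter amounts to $(r-6)^2\geq0$.

Now fix a node $n$ and a line $\ell$ with $n\in\ell\subset\Pi_n$. We claim that at most $(2r+1)^{r-2}$ admissible hyperplanes contain $\ell$.

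Let $H$ and $H'$ be admissible hyperplanes through $n$. Suppose that $H$ contains a node $n'$ of a block $Y$ in which $H'$ has no node. By (ii), the line $H'\cap\Pi_n$ and the $r-2$ nodes of $H$ other than $n,n'$ span a hyperplane. This hyperplane does not depend on $Y$, so it does not contain $n'$ for general $Y$. Hence $H\cap\Pi_n\neq H'\cap\Pi_n$.

Thus all admissible hyperplanes containing $\ell$ use the same $r-1$ blocks besides that of $n$. By (ii), each of them is determined by $\ell$ and by its nodes in the first $r-2$ of these blocks. This proves the claim.

*Part 3: Smoothing.* Let $H_0$ be admissible. Near the $i$-th node on $H_0$, the total space of the smoothing has coordinates $x_i,y_i$ with $x_iy_i=t$. The equation of a hyperplane $H$ close to $H_0$ pulls back to
$$u_i+\alpha_ix_i+\beta_iy_i+\text{(terms of higher order in }x_i,y_i),$$
with coefficients holomorphic in $H$. The functions $u_1,\dots,u_r$ are coordinates centred at $H_0$, and $\alpha_i,\beta_i$ do not vanish at $H_0$.

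Put $t=\varepsilon^2$, $x_i=\varepsilon z_i$, $y_i=\varepsilon/z_i$ and $u_i=\varepsilon v_i$. After division by $\varepsilon$ the pull-back becomes
$$h_i=v_i+\alpha_i(H_0)z_i+\beta_i(H_0)z_i^{-1}+O(\varepsilon).$$
For $\varepsilon=0$ the system $h_i=\partial h_i/\partial z_i=0$, $i=1,\dots,r$, has $2^r$ nondegenerate solutions:
$$z_i^2=\beta_i(H_0)/\alpha_i(H_0),\qquad v_i=-2\alpha_i(H_0)z_i .$$
They persist for small $\varepsilon$ and give $2^r$ distinct ordinary hyperplanes of type $r$ for $f_t$. Let $Z'$ be the set of hyperplanes obtained in this way from all admissible $H_0$. Then (a) holds.

The contact points of such a hyperplane tend to the nodes $n$ on $H_0$, and the tangent lines at those points tend to the lines $H_0\cap\Pi_n$. So, for small $t$, members of $Z'$ with a common contact point come from admissible hyperplanes that cut the same line on one of the planes $\Pi_n$. Now (b) follows from the claim in Part 2. ∎

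## 3. Reconstruction from the multitangent hyperplanes.

Let $f':C'\to\mathbb P^r$ be a second curve, of degree $d'$ and genus $g'$. The varieties $\Sigma_j$ and the numbers $t_j$ continue to refer to $f$. We put
$$\delta'=\deg\Delta_{f'}=2(d'+g'-1).$$
For an irreducible variety or germ $W$ in $\mathbb P^*$, we write $\mu(W)$ for the multiplicity of $\Delta_{f'}$ at a general point of $W$.

**Definition.** Let $W$ be a component of $\Sigma_j$, and let $B_1,\dots,B_j$ be the branches of $\Sigma_{j-1}$ at a general point of $W$. The *loss* of $W$ is
$$\lambda(W)=\sum_{i=1}^j\bigl(\mu(W)-\mu(B_i)\bigr).$$
Every summand is nonnegative, by semicontinuity.

The next two lemmas bound the loss from above and from below.

**Lemma 6.** *We have $\sum_W\lambda(W)\deg W\leq\delta'\,t_{j-1}$, where $W$ runs over the components of $\Sigma_j$.*

*Proof.* Let $U$ be a component of $\Sigma_{j-1}$. Some partial derivative $F$ of order $\mu(U)$ of an equation of $\Delta_{f'}$ does not vanish on $U$. If $W\subset U$, then $F$ has multiplicity at least $\mu(W)-\mu(U)$ along $W$. Its restriction to each branch $B_i\subset U$ therefore vanishes along $W$ to at least this order. By Bézout's theorem,
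$$\sum_W\deg W\sum_{i:\,B_i\subset U}\bigl(\mu(W)-\mu(B_i)\bigr)\leq\delta'\deg U .$$
Now sum over $U$. ∎

**Lemma 7.** *Let $H$ be a general point of a component $W$ of $\Sigma_j$, with contact points $p_1,\dots,p_j$. Write $f'^*H=\sum m_q\,q$. For every $q$ with $m_q\geq2$ there is a unique nonempty set $S(q)\subset\{1,\dots,j\}$ such that*
$$\mathrm{ev}_q=\sum_{i\in S(q)}c_i\,\mathrm{ev}_{p_i},\qquad c_i\neq0. \tag{1}$$
*Moreover*
$$\lambda(W)\geq\sum_{q:\,m_q\geq 2}(m_q-1)\,\#S(q).$$

*Proof.* As $H$ moves in $W$ near a general point, the points $q$ move holomorphically and the $m_q$ are constant. Let $m_q\geq2$ and differentiate the identity $\sigma(q)=0$ along $W$. Since $\sigma'(q)=0$, we find that $\mathrm{ev}_q$ vanishes on $T_HW=V(-D)/\langle\sigma\rangle$. This gives (1). Uniqueness follows from the independence of the $\mathrm{ev}_{p_i}$.

The divisor $\Delta_{f'}$ has multiplicity at least $\mu(B_i)$ along the smooth germ $B_i$. So its leading form $\prod\mathrm{ev}_q^{\,m_q-1}$ at $H$ vanishes to order at least $\mu(B_i)$ along $T_HB_i$. Now $\mathrm{ev}_q$ vanishes on $T_HB_i=V(-D+p_i)/\langle\sigma\rangle$ exactly when $i\notin S(q)$. Therefore
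$$\mu(W)-\mu(B_i)\geq\sum_{q:\,i\in S(q)}(m_q-1).$$
Summing over $i$ gives the result. ∎

We can now bound the contact of a second curve with the multitangent hyperplanes of the first. Set
$$\kappa_3=\kappa_4=2,\qquad \kappa_r=2+\frac{r-2}{\lfloor r/2\rfloor+1}\quad\text{for } r\geq5 .$$
Notice that $\kappa_r<4$ for all $r$.

**Theorem 8.** *Let $C$ be any curve of genus $g$, let $d\geq\max(g+r,2r)$, and let $f$ be given by a general nonspecial $g^r_d$ on $C$. Put $x=(r-1)/(d-2r+1)$. Then every curve $f'$ with $f'(C')\neq f(C)$ satisfies*
$$\frac1{\#Z(f)}\sum_{H\in Z(f)}\operatorname{mult}_H\Delta_{f'}\ \leq\ \kappa_r\,(1+x)(1+3x)\,\frac{d'+g'-1}{d+g-1}.$$

*Proof. Part 1: On the surface $\Sigma_{r-2}$, every set $S(q)$ has more than $r/2$ elements.* Let $H$ be a general point of a component $W$ of $\Sigma_{r-2}$, and let $q$ be a multiple point of $f'^*H$. Near $H$ on $W$, the set $S=S(q)$ is constant, and $q$, the $p_i$ and the $c_i$ are holomorphic functions. We use local coordinates and local lifts of $f$ and $f'$ to $V^*$.

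Denote by a dot the derivative in a direction $\tau\in T_HW=V(-D)/\langle\sigma\rangle$. Differentiating $\sigma'(p_i)=0$ gives
$$\tau'(p_i)+\sigma''(p_i)\,\dot p_i=0,\qquad \sigma''(p_i)\neq0. \tag{2}$$

Suppose that $S=\{i\}$. Then $f'(q)=f(p_i)$ identically. By Proposition 2(b) applied to $D+p_i$, some $\tau$ has $\tau'(p_i)\neq0$, so $p_i$ is not constant. The two image curves thus have infinitely many points in common, contrary to the hypothesis.

Suppose next that $2\leq\#S\leq r/2$. Since $W$ is a surface and $C'$ is a curve, there is a nonzero $\tau\in T_HW$ with $\dot q=0$. Differentiating (1) in this direction, we obtain
$$0=\sum_{i\in S}\bigl(\dot c_i\,\mathrm{ev}_{p_i}+c_i\,\dot p_i\,\mathrm{ev}'_{p_i}\bigr),$$
where $\mathrm{ev}'_{p_i}$ evaluates the first derivative at $p_i$. By Proposition 2(b) applied to $2\sum_{i\in S}p_i$, the $2\,\#S$ functionals in this sum are independent. Hence $\dot p_i=0$ for all $i\in S$.

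Choose distinct $i,k\in S$. By (2), $\tau$ vanishes on the divisor $D+p_i+p_k$, which has degree $r$. But $V(-D-p_i-p_k)=\langle\sigma\rangle$, again by Proposition 2(b). So $\tau=0$ in $T_HW$, a contradiction.

*Part 2: Averaging.* Define
$$\mu_j=\frac1{t_j}\sum_W\mu(W)\deg W,$$
where $W$ runs over the components of $\Sigma_j$. The quantity to be bounded is $\mu_r$. Put
$$\theta=(1+x)(1+3x)\,\frac{d'+g'-1}{d+g-1}.$$
For $2\leq j\leq r$, Proposition 2(d) gives
$$\sum_W\lambda(W)\deg W=jt_j\mu_j-\sum_U b(U)\mu(U)=jt_j(\mu_j-\mu_{j-1}).$$
By Lemmas 6 and 3 we conclude that
$$\mu_j-\mu_{j-1}\leq\frac{\delta'\,t_{j-1}}{jt_j}\leq\theta. \tag{3}$$
In particular $\mu_r\leq\mu_{r-2}+2\theta$.

If $r=3$ or $4$, then $r-2\leq r/2$. Part 1 then shows that $f'^*H$ has no multiple point for general $H\in\Sigma_{r-2}$. So $\mu_{r-2}=0$, and the theorem follows.

If $r\geq5$, Part 1 and Lemmas 7 and 1 give $\lambda(W)\geq(\lfloor r/2\rfloor+1)\mu(W)$ for every component $W$ of $\Sigma_{r-2}$. Averaging and using (3), we get
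$$(\lfloor r/2\rfloor+1)\,\mu_{r-2}\leq(r-2)(\mu_{r-2}-\mu_{r-3})\leq(r-2)\theta .$$
Hence $\mu_r\leq\kappa_r\theta$. ∎

**Theorem 9.** *Let $r\geq3$, let $C$ be any curve of genus $g$, and let*
$$d\geq\max\bigl(g+r,\ 2r+12\sqrt r\bigr).$$
*The morphism given by a general nonspecial $g^r_d$ on $C$ is determined by its multitangent hyperplanes.*

*Proof.* If $Z(f)\subset Z(f')$, the left-hand side in Theorem 8 is at least $r$, by Lemma 1. Since $d'+g'\leq d+g$, it suffices to check that $\kappa_r\varphi<r$, where $\varphi=(1+x)(1+3x)$.

For $r=3,4,5$ we have $x\leq 1/11,\ 3/25,\ 1/7$ respectively. Thus $\kappa_r\varphi$ is less than $2.8,\ 3.1,\ 4.9$.

For every $r$ we have $x<\sqrt r/12$, so $\varphi<1+\sqrt r/3+r/48$. For $r=6,7,8$ the values of $\kappa_r$ are $3,\ 13/4,\ 16/5$, and $\kappa_r\varphi$ is less than $5.9,\ 6.6,\ 6.8$. Finally, for $r\geq9$,
$$\kappa_r\varphi<4+\tfrac43\sqrt r+\tfrac r{12}<r. \qquad ∎$$

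*Remark.* For large $r$ the same proof allows any constant greater than $2\sqrt3$ in place of $12$. It also shows that a small part of $Z(f)$ is enough when $r$ is large. If $d\geq\max(g+r,3r)$, then $x<1$, so another curve with $d'+g'\leq d+g$ shares with $f$ a proportion less than $32/r$ of the hyperplanes in $Z(f)$.

*Remark.* In low degree it is essential that $\Delta_{f'}$ is the dual of a curve. Take $g=0$ and $d=2r+o(r)$. Then $Z(f)$ has $2^r\binom{d-r}{r}=2^{r+o(r)}$ points, and multiplicity $r$ at each of them imposes at most $8^{r+o(r)}$ conditions in all. The forms of degree $2d-2$ on $\mathbb P^*$ span a space of dimension $(3125/256)^{r+o(r)}$, and $3125/256>12$. So for large $r$ there are many hypersurfaces of the same degree as $\Delta_f$ with multiplicity at least $r$ along $Z(f)$.

We finally include special curves.

**Theorem 10.** *Let $r\geq3$, $\rho\geq0$ and $d+g>5r^3$. A general Brill–Noether curve of degree $d$ and genus $g$ in $\mathbb P^r$ is determined by its multitangent hyperplanes.*

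*Proof.* If $d\geq g+r$, then $d>5r^3/2>2r+12\sqrt r$, and Theorem 9 applies. Assume then that $d<g+r$. Put $\nu=d+g-1$ and $N=(2\nu)^r/r!$, and let $Z'$ be as in Proposition 5. Suppose that $d'+g'\leq d+g$ and $Z(f)\subset Z(f')$, but $f'(C')\neq f(C)$.

Some cone of degree at most $d'$ contains $f'(C')$ and not $f(C)$. So at most $dd'$ points of $C$ are mapped into $f'(C')$. Since $d<g+r$, we have $2d\leq\nu+r$; also $d'\leq\nu+1$. Hence $dd'<\frac23\nu^2$.

Discard the members of $Z'$ that have one of these points as a contact point. By Proposition 5(b) and the inequality $r!\leq2r^{r-2}$, the number of discarded hyperplanes is at most
$$\frac23\nu^2\cdot2^r(2r+1)^{r-2}\ \leq\ \frac43\Bigl(\frac{r(2r+1)}{\nu}\Bigr)^{r-2}N\ \leq\ \frac43\cdot\frac7{45}\,N\ <\ \frac7{24}N .$$
By Proposition 5(a), more than $N/2$ hyperplanes remain.

Let $H$ be one of them; it is a component of $\Sigma_r$. No contact point of $H$ is mapped into $f'(C')$, so every set $S(q)$ in Lemma 7 has at least two elements. Therefore $\lambda(H)\geq2\mu(H)\geq2r$, and
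$$\sum_{H\in\Sigma_r}\lambda(H)>rN.$$
On the other hand, Lemmas 6 and 4 give
$$\sum_{H\in\Sigma_r}\lambda(H)\leq\delta'\,t_{r-1}\leq2\nu\cdot\frac{(2\nu)^{r-1}}{(r-1)!}=rN,$$
a contradiction. ∎

The cases not covered are the nonspecial curves with $2r\leq d<2r+12\sqrt r$ and the special ones with $d+g\leq5r^3$. Canonical curves belong to the second group and are treated in [CS2]. Some exceptions must occur: Proposition 2(c) gives $t_r=2^r$ for rational curves of degree $2r$, and one cannot expect such a small configuration to behave like the general case when $r$ is small. We expect the conclusion to hold for all $d\geq2r$ once $r$ is large, but our method does not reach this.

## References

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris: *Geometry of Algebraic Curves, I.* Grundlehren der Mathematischen Wissenschaften 267, Springer, 1985.

[C] L. Caporaso: *On modular properties of odd theta-characteristics.* arXiv:math/0011154.

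[CS1] L. Caporaso, E. Sernesi: *Recovering plane curves from their bitangents.* J. Algebraic Geom. 12 (2003), 225–244.

[CS2] L. Caporaso, E. Sernesi: *Characterizing curves by their odd theta-characteristics.* J. Reine Angew. Math. 562 (2003), 101–135.

[Co] M. Cornalba: *Moduli of curves and theta-characteristics.* Lectures on Riemann surfaces (Trieste, 1987), 560–589, World Scientific, 1989.

[EH] D. Eisenbud, J. Harris: *Irreducibility and monodromy of some families of linear series.* Ann. Sci. École Norm. Sup. (4) 20 (1987), 65–87.

[EKL] L. Ein, O. Küchle, R. Lazarsfeld: *Local positivity of ample line bundles.* J. Differential Geom. 42 (1995), 193–219.

[F] G. Farkas: *Generalized de Jonquières divisors on generic curves.* arXiv:2210.07843.

[FL] W. Fulton, R. Lazarsfeld: *On the connectedness of degeneracy loci and special divisors.* Acta Math. 146 (1981), 271–283.

[G] D. Gieseker: *Stable curves and special divisors: Petri's conjecture.* Invent. Math. 66 (1982), 251–275.

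[K] M. Kapranov: *Veronese curves and Grothendieck–Knudsen moduli space $\overline M_{0,n}$.* J. Algebraic Geom. 2 (1993), 239–262.

[L] D. Lehavi: *Any smooth plane quartic can be reconstructed from its bitangents.* Israel J. Math. 146 (2005), 371–379.

[S] E. Sernesi: *On the existence of certain families of curves.* Invent. Math. 75 (1984), 25–57.
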